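\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bottom=3cm, top=3cm, left=3.5cm, right=3.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\diverg}{\mathrm{div}_\omega}
\newcommand{\bd}{\partial\Omega}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{A short proof of the heat content asymptotics for sub-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Rizzi and Rossi that the heat content of a smooth non-characteristic domain in a sub-Riemannian manifold has a complete small-time expansion in powers of $\sqrt t$. The structure may be rank-varying, and the measure is any smooth one. We write down an approximate solution of the resolvent equation, check it with the Leibniz rule, and control the error by the spectral theorem. Neither heat kernel estimates nor regularity theory are needed. All the coefficients come from one quadratic equation in two non-commuting operators, and those up to order $5$ are computed by hand in a few lines.
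\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega$ be a relatively compact open set with smooth boundary in a Riemannian manifold with volume measure $\omega$. Suppose that $\Omega$ starts at temperature one and that its boundary is held at temperature zero. The temperature $u$ then solves
\begin{equation}\label{eq:heat}
(\partial_t-\Delta)u=0 \quad\text{in }(0,\infty)\times\Omega,\qquad u(t,\cdot)|_{\bd}=0,\qquad u(0,\cdot)=1,
\end{equation}
and the amount of heat left at time $t$ is the \emph{heat content}
\[
Q_\Omega(t)=\int_\Omega u(t,x)\,d\omega(x).
\]
For Euclidean domains, the terms of order $\sqrt t$ and $t$ in the small-time behavior of $Q_\Omega$ were found in \cite{vdBD} and \cite{vdBLG}. They are given by the perimeter and by the total mean curvature. On Riemannian manifolds, van den Berg and Gilkey \cite{vdBG} obtained a complete expansion in $\sqrt t$, and Savo \cite{Savo} found an algorithm for all of its coefficients.

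\subsection{Sub-Riemannian heat content asymptotics}

In sub-Riemannian geometry, $\Delta$ is a sub-Laplacian and is no longer elliptic. Tyson and Wang \cite{TW} reached the term of order $t$ for non-characteristic domains of the Heisenberg group, by a probabilistic argument. The general case was settled by Rizzi and Rossi \cite[Thm.\ 1.1]{RR}. The purpose of this paper is to give a simpler proof of their theorem, whose terms are defined in Section \ref{sec:prel}.

\begin{thm}\label{t:main}
Let $\omega$ be a smooth measure on a sub-Riemannian manifold $M$, and let $\Omega\subset M$ be open and relatively compact, with smooth boundary free of characteristic points. There are real numbers $a_k$ such that, for every $m\geq3$, as $t\to0$,
\[
Q_\Omega(t)=\omega(\Omega)-\sqrt{\frac{4t}{\pi}}\,\sigma(\bd)+\frac t2\int_{\bd}H\,d\sigma+\sum_{k=3}^{m-1}a_kt^{k/2}+O(t^{m/2}).
\]
Here $\sigma$ is the induced measure on $\bd$, and $H$ is the horizontal mean curvature.
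\end{thm}

The same argument identifies the coefficients. Let $\delta$ be the distance from $\bd$ and, following \cite{Savo,RR}, set
\[
N\phi=2g(\nabla\phi,\nabla\delta)+\phi\,\Delta\delta .
\]
Define differential operators $P_k$ by
\begin{equation}\label{eq:rec}
\begin{gathered}
P_0=\mathrm{Id},\qquad P_1=\tfrac12N,\qquad P_2=\tfrac18N^2-\tfrac12\Delta,\\
P_k=\frac14[N,P_{k-1}]-\frac12\sum_{i=2}^{k-2}P_iP_{k-i},\qquad k\geq3.
\end{gathered}
\end{equation}
By induction, $P_k$ is a homogeneous polynomial of degree $k$ in $N$ and $\Delta$, if these are given degrees $1$ and $2$.

\begin{prop}\label{p:coeff}
In the setting of Theorem \ref{t:main}, the coefficient of $t^{k/2}$ is
\begin{equation}\label{eq:ak}
a_k=-\frac{1}{\Gamma(1+k/2)}\int_{\bd}P_{k-1}(1)\,d\sigma,\qquad k\geq1.
\end{equation}
In particular, $a_1=-\frac{2}{\sqrt\pi}\sigma(\bd)$, and
\begin{align*}
a_2&=-\frac12\int_{\bd}\Delta\delta\,d\sigma, & a_3&=-\frac1{6\sqrt\pi}\int_{\bd}N\Delta\delta\,d\sigma,\\
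a_4&=-\frac1{16}\int_{\bd}\Delta^2\delta\,d\sigma, & a_5&=\frac1{240\sqrt\pi}\int_{\bd}(N^3-8N\Delta)\Delta\delta\,d\sigma.
\end{align*}
\end{prop}

This recovers \cite[Prop.\ 1.2]{RR}, with \eqref{eq:rec} in place of the recursive scheme used there. The further results of \cite{RR}, on Riemannian approximations and on characteristic points, are not discussed here.

\subsection{Strategy of the proof}

The proof in \cite{RR} extends Savo's method, and studies the integral of $1-u$ over $\{\delta>r\}$ as a function of $(t,r)$. It uses off-diagonal heat kernel bounds and a hypoelliptic Kac principle to localize, and it needs $u$ to be smooth up to the boundary. A mean value lemma gives a heat equation on the half-line. Duhamel's formula for this equation is then iterated, for regularized initial data, with the help of four doubly indexed families of operators. We know of no later proof.

None of these steps appears below. We pass to the resolvent, that is, to the problem $\Delta v=\mu^2v$, $v|_{\bd}=1$, with $\mu$ large. Since $\|\nabla\delta\|=1$ near $\bd$, we have there
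\[
\Delta\big(h(\delta)\phi\big)=h''(\delta)\,\phi+h'(\delta)\,N\phi+h(\delta)\,\Delta\phi .
\]
So if $r=\delta$ is regarded as an extra variable, $\Delta$ becomes $\partial_r^2+N\partial_r+\Delta$. This is an ordinary differential operator in $r$ with \emph{constant} operator coefficients. The problem is thus formally solved by $e^{-rP}1$, where $P$ is a root of the characteristic equation
\begin{equation}\label{eq:quad}
P^2-NP+\Delta=\mu^2 .
\end{equation}
The recursion \eqref{eq:rec} says exactly that $P=\sum_kP_k\mu^{1-k}$ is such a root. The flux of $e^{-rP}1$ through the boundary is $P(1)$, which explains \eqref{eq:ak}. To turn this into a proof, it is enough to truncate both series.

\paragraph{Related work.} Several ingredients are classical. Boundary layer expansions with a separate normal variable go back at least to Vishik and Lyusternik \cite{VL}. For diffusion near a curved Euclidean boundary, see \cite{PJ} and the recent paper \cite{LBF}, where a hierarchy of WKB transport equations recovers the first heat content coefficients. Equation \eqref{eq:quad} is an algebraic analogue of the Riccati equation used by Lee and Uhlmann \cite{LU} for the Dirichlet-to-Neumann map. Recovering the heat semigroup from the resolvent by a contour integral is also standard.

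The closest work in spirit is that of Schilling \cite{Sch}. He treats the Riemannian \emph{relative} heat content, where no boundary condition is imposed, by means of progressing waves and the divergence theorem, and he suggests that the Dirichlet case should be accessible too. The sub-Riemannian relative heat content is studied in \cite{ARR}, by a method derived from \cite{RR}. What we have not found in the literature is equation \eqref{eq:quad} in the algebra generated by $N$ and $\Delta$. It gives the approximate solution in closed form, with no transport equation to solve, and it gives the coefficients at the same time.

\paragraph{Structure of the paper.} Section \ref{sec:prel} fixes the notation and includes a proof that $\delta$ is smooth up to the boundary. The approximate solution is built in Section \ref{sec:layer}. Theorem \ref{t:main} and Proposition \ref{p:coeff} are deduced in Section \ref{sec:asymp}, which ends with the case of a non-constant initial temperature.

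\section{Preliminaries}\label{sec:prel}

Our setting is that of \cite{RR}. See \cite{ABB} for background.

\subsection{Sub-Riemannian geometry}

Let $X_1,\dots,X_L$ be smooth bracket-generating vector fields on a connected manifold $M$. They span subspaces $\D_x\subseteq T_xM$, whose dimension may depend on $x$. The norm of $Y\in\D_x$ is the least Euclidean norm of a vector $c\in\R^L$ with $Y=\sum c_iX_i(x)$, and $g$ is the associated scalar product. Minimizing the length of horizontal curves, namely those tangent to $\D$, defines a distance $d$. By the Chow--Rashevskii theorem, $d$ induces the manifold topology.

Given a smooth positive density $\omega$, the horizontal gradient and the sub-Laplacian are
\[
\nabla f=\sum_i (X_if)X_i,\qquad \Delta f=\diverg(\nabla f).
\]
One has $g(\nabla f,Y)=Yf$ for horizontal $Y$, and so $\|\nabla f\|^2=\sum_i(X_if)^2$. All operators are extended to complex-valued functions by linearity.

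Throughout, $\bar\Omega\subset M$ is a compact manifold with smooth boundary $\bd$ and interior $\Omega$. We assume that there are no \emph{characteristic points}, that is, no $y\in\bd$ with $\D_y\subseteq T_y\bd$.

\subsection{The distance from the boundary}

The non-characteristic assumption enters through the following known fact, cf.\ \cite[Prop.\ 3.1]{FPR}.

\begin{lem}\label{l:dist}
In a neighborhood of $\bd$ in $\bar\Omega$, the function $\delta=d(\bd,\cdot)$ is smooth and satisfies $\|\nabla\delta\|=1$.
\end{lem}

\begin{proof}
We use the local existence theorem for first order equations \cite[Sec.\ 3.2]{Evans}. Let $\mathcal H$ be a smooth function on $T^*M$, and let $\xi$ be a smooth conormal field along a hypersurface, with $\mathcal H(\xi)=1$. The theorem says that, if the fiber derivative of $\mathcal H$ at $\xi$ is transverse to the hypersurface, then $\mathcal H(d\rho)=1$ has a smooth solution near each of its points, with $\rho=0$ and $d\rho=\xi$ on the hypersurface.

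Take $\mathcal H(\xi)=\sum_i\langle\xi,X_i\rangle^2$. As there are no characteristic points, the inward conormal $\xi$ of $\bd$ can be normalized by $\mathcal H(\xi)=1$. The fiber derivative $2\sum_i\langle\xi,X_i\rangle X_i$ pairs with $\xi$ to give $2$, so it is transverse. Each $y\in\bd$ therefore has an open neighborhood $U$ carrying a smooth function $\rho$ with $\|\nabla\rho\|=1$, which is positive on $U\cap\Omega$ and vanishes exactly on $U\cap\bd$.

Choose $\varepsilon>0$ so that the closed ball $K$ of center $y$ and radius $2\varepsilon$ is a compact subset of $U$. Let $x\in\bar\Omega$ satisfy $d(x,y)<\varepsilon$ and $\rho(x)<\varepsilon$. A horizontal curve from $x$ of length at most $\rho(x)$ stays in $K$, and $\rho$ changes along it by at most its length. Hence $\delta(x)\geq\rho(x)$. The integral curve of $-\nabla\rho$ from $x$ has unit speed and reaches $\bd$ at time $\rho(x)$. Hence $\delta(x)=\rho(x)$.
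\end{proof}

The statements to be proved involve $\delta$ only near $\bd$. We may thus replace $\delta$ by $\chi\delta+1-\chi$, where $0\leq\chi\leq1$ is a cutoff equal to $1$ near $\bd$ and supported where $\delta$ is smooth. \emph{From now on, $\delta$ is smooth on $\bar\Omega$ and positive in $\Omega$, and there is $c>0$ such that $\|\nabla\delta\|=1$ on $\{\delta<c\}$.} In particular, $N$ and the $P_k$ act on $C^\infty(\bar\Omega)$.

The outward horizontal normal is $\nu=-\nabla\delta$. The induced measure on $\bd$ is $\sigma=|i_\nu\omega|$, and the mean curvature is $H=\diverg\nu=-\Delta\delta$. For $\phi\in C^\infty(\bar\Omega)$ and $h\in C^\infty(\R)$, the Leibniz rule and the divergence theorem give
\begin{gather}
\Delta\big(h(\delta)\phi\big)=h''(\delta)\|\nabla\delta\|^2\phi+h'(\delta)N\phi+h(\delta)\Delta\phi,\label{eq:leibniz}\\
\int_\Omega\Delta\phi\,d\omega=\int_{\bd}\nu(\phi)\,d\sigma.\label{eq:div}
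\end{gather}
For the latter, note that $\nabla\phi-\nu(\phi)\nu$ is tangent to $\bd$.

\subsection{The heat content}

Let $\Delta_D\leq0$ be the Dirichlet sub-Laplacian on $L^2(\Omega,\omega)$, that is, the Friedrichs extension of $\Delta|_{C_c^\infty(\Omega)}$. The solution of \eqref{eq:heat} is $e^{t\Delta_D}1$, so that
\[
Q_\Omega(t)=\int_\Omega e^{t\Delta_D}1\,d\omega .
\]
We need two elementary properties of $\Delta_D$.

First, every $w\in C^\infty(\bar\Omega)$ vanishing on $\bd$ is in its domain, and $\Delta_Dw=\Delta w$. Indeed, $w$ is a limit of functions of $C_c^\infty(\Omega)$ in the ordinary $H^1$ norm, which dominates the norm of the quadratic form, and $\Delta w\in L^2$.

Second, consider the sector
\[
S=\{\mu\in\C : |\mu|\geq1,\ |\arg\mu|\leq\pi/3\}.
\]
For $\mu\in S$ we have $\operatorname{Re}\mu\geq|\mu|/2$, and $\mu^2$ is at distance at least $|\mu|^2/2$ from $(-\infty,0]$. By the spectral theorem, the resolvent $R_\mu=(\mu^2-\Delta_D)^{-1}$ satisfies
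\begin{equation}\label{eq:res}
\|\mu^2R_\mu\|_{L^2\to L^2}\leq2,\qquad \mu\in S.
\end{equation}

\section{An explicit boundary layer}\label{sec:layer}

Fix $m\geq3$. All estimates from here on are uniform in $\mu\in S$. Set
\[
P=\sum_{k=0}^mP_k\,\mu^{1-k},\qquad B=P-\mu,\qquad E=P^2-NP+\Delta-\mu^2 .
\]
The recursion \eqref{eq:rec} is equivalent to $P_0=\mathrm{Id}$ together with
\[
\sum_{i=0}^kP_iP_{k-i}-NP_{k-1}=\begin{cases}-\Delta, & k=2,\\ 0, & k=1\text{ or }k\geq3.\end{cases}
\]
To see this for $k\geq3$, note that the terms $i=0,1,k-1,k$ add up to $2P_k+\frac12(NP_{k-1}+P_{k-1}N)$. Consequently, the coefficient of $\mu^{2-k}$ in $E$ vanishes for $0\leq k\leq m$. Thus both $B$ and $\mu^{m-1}E$ are polynomials in $1/\mu$, whose coefficients are fixed differential operators on $\bar\Omega$.

\begin{lem}\label{l:layer}
For $\phi\in C^\infty(\bar\Omega)$, define
\[
v=e^{-\mu\delta}\sum_{j=0}^m\frac{(-\delta)^j}{j!}\,B^j\phi\ \in C^\infty(\bar\Omega).
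\]
Then $v=\phi$ and $\nu(v-\phi)=P\phi$ on $\bd$. Moreover,
\[
\sup_{\bar\Omega}\big|(\Delta-\mu^2)v\big|=O(|\mu|^{1-m}).
\]
\end{lem}

\begin{proof}
On $\bd$ we have $\delta=0$ and $\nu(\delta)=-1$. Hence $v=\phi$ and $\nu(v)=\nu(\phi)+\mu\phi+B\phi$ there, which proves the first claim.

For $r\geq0$, let $e_j(r)=e^{-\mu r}(-r)^j/j!$ and $e_{-1}=0$. Then
\begin{equation}\label{eq:ej}
e_j'=-\mu e_j-e_{j-1},\qquad |e_j(r)|\leq e^{-|\mu|r/2}\,\frac{r^j}{j!}\leq\Big(\frac2{|\mu|}\Big)^j .
\end{equation}
Consider the curve $V(r)=\sum_{j=0}^me_j(r)B^j\phi$ in $C^\infty(\bar\Omega)$, and put $\psi=B^{m+1}\phi$. By \eqref{eq:ej},
\[
V'=-PV+e_m\psi,\qquad V''=P^2V-e_mP\psi+e_m'\psi,
\]
and therefore
\begin{equation}\label{eq:ode}
V''+NV'+(\Delta-\mu^2)V=EV+e_m(N-P)\psi+e_m'\psi .
\end{equation}
Each $B^j\phi$ is a polynomial in $1/\mu$ with coefficients in $C^\infty(\bar\Omega)$. So $\psi$ and $V(r)$ are bounded in every $C^k(\bar\Omega)$, uniformly in $r$ and $\mu$. It follows that $EV=O(|\mu|^{1-m})$ and $(N-P)\psi=O(|\mu|)$. Also, $e_m=O(|\mu|^{-m})$ and $e_m'=O(|\mu|^{1-m})$ by \eqref{eq:ej}. Hence \eqref{eq:ode} is $O(|\mu|^{1-m})$, uniformly for $r\geq0$ and $x\in\bar\Omega$.

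Now apply \eqref{eq:leibniz} to each term of $v=\sum_je_j(\delta)B^j\phi$. It shows that $(\Delta-\mu^2)v(x)$ is the value of \eqref{eq:ode} at the point $x$ and at $r=\delta(x)$, plus
\[
\big(\|\nabla\delta\|^2-1\big)\sum_{j=0}^me_j''(\delta)B^j\phi .
\]
This last function vanishes on $\{\delta<c\}$, and is $O(|\mu|^2e^{-c|\mu|/2})$ on the rest of $\bar\Omega$.
\end{proof}

\section{Heat content asymptotics}\label{sec:asymp}

\subsection{Expansion of the resolvent}

Set $c_0=\omega(\Omega)$ and $c_k=-\int_{\bd}P_{k-1}(1)\,d\sigma$ for $k\geq1$.

\begin{prop}\label{p:res}
Uniformly for $\mu\in S$,
\[
\int_\Omega R_\mu1\,d\omega=\sum_{k=0}^{m-1}c_k\,\mu^{-2-k}+O(|\mu|^{-2-m}).
\]
\end{prop}

\begin{proof}
Take $\phi=1$ in Lemma \ref{l:layer}, and let $w=1-v$ and $f=(\Delta-\mu^2)v$. Then $w$ is smooth, vanishes on $\bd$, and satisfies
\[
(\mu^2-\Delta)w=\mu^2+f .
\]
We use this equation twice. Applying $R_\mu$ gives $w=\mu^2R_\mu1+R_\mu f$. Integrating over $\Omega$, with \eqref{eq:div} and $\nu(w)=-P(1)$, gives
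\[
\mu^2\int_\Omega w\,d\omega+\int_{\bd}P(1)\,d\sigma=\mu^2\omega(\Omega)+\int_\Omega f\,d\omega .
\]
Eliminating $w$, we obtain
\[
\mu^4\int_\Omega R_\mu1\,d\omega=\mu^2\omega(\Omega)-\int_{\bd}P(1)\,d\sigma+\int_\Omega(f-\mu^2R_\mu f)\,d\omega .
\]
By \eqref{eq:res} and the Cauchy--Schwarz inequality, the last integral has modulus at most $3\,\omega(\Omega)\sup|f|=O(|\mu|^{1-m})$. Dividing by $\mu^4$ proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{t:main} and Proposition \ref{p:coeff}}

Let $\gamma$ be the boundary of $\{|z|\geq1,\ |\arg z|\leq2\pi/3\}$, run from $\infty\cdot e^{-2\pi i/3}$ to $\infty\cdot e^{2\pi i/3}$. Note that $\int_\gamma|e^z|\,|dz|<\infty$. Cauchy's formula and Hankel's formula \cite[Sec.\ 12.22]{WW} read
\[
\frac1{2\pi i}\int_\gamma\frac{e^z}{z+s}\,dz=e^{-s}\quad(s\geq0),\qquad
\frac1{2\pi i}\int_\gamma e^zz^{-a}\,dz=\frac1{\Gamma(a)}\quad(a>0).
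\]
Let $0<t\leq1$, so that $\sqrt{z/t}\in S$ for all $z\in\gamma$. Since $|z+s|\geq1/2$ on $\gamma$, the first formula, the spectral theorem and Fubini's theorem give
\[
Q_\Omega(t)=\frac1{2\pi i}\int_\gamma e^z\left(\frac1t\int_\Omega R_{\sqrt{z/t}}\,1\,d\omega\right)dz .
\]
By Proposition \ref{p:res}, the expression in parentheses equals
\[
\sum_{k=0}^{m-1}c_k\,t^{k/2}z^{-1-k/2}+O(t^{m/2}),
\]
uniformly for $z\in\gamma$. Hankel's formula now yields
\[
Q_\Omega(t)=\sum_{k=0}^{m-1}\frac{c_k}{\Gamma(1+k/2)}\,t^{k/2}+O(t^{m/2}).
\]
This is the complete expansion, with the coefficients \eqref{eq:ak}.

It remains to evaluate the first few. From \eqref{eq:rec},
\[
P_3=\tfrac18[\Delta,N],\qquad
P_4=\tfrac1{32}\big[N,[\Delta,N]\big]-\tfrac12P_2^2=\tfrac1{16}N\Delta N-\tfrac1{128}N^4-\tfrac18\Delta^2 .
\]
As $\Delta(1)=0$ and $N(1)=\Delta\delta$, the functions $P_0(1),\dots,P_4(1)$ are
\[
1,\qquad \tfrac12\Delta\delta,\qquad \tfrac18N\Delta\delta,\qquad \tfrac18\Delta^2\delta,\qquad -\tfrac1{128}(N^3-8N\Delta)\Delta\delta .
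\]
For $k=1,\dots,5$, the values of $\Gamma(1+k/2)$ are $\frac12\sqrt\pi$, $1$, $\frac34\sqrt\pi$, $2$, $\frac{15}8\sqrt\pi$. This gives the stated formulas for $a_1,\dots,a_5$. Since $H=-\Delta\delta$, both results are proved. \qed

\subsection{Non-constant initial temperature}

The expansion in \cite{RR} also covers initial data $\phi\in C^\infty(\bar\Omega)$, and so does the present argument. Put
\[
\beta(\phi)=\int_\Omega(\phi-\mu^2R_\mu\phi)\,d\omega,\qquad\text{so that}\qquad|\beta(\phi)|\leq3\,\omega(\Omega)\sup|\phi| .
\]
With $v$ as in Lemma \ref{l:layer} and $f=(\Delta-\mu^2)v$, the function $w=\phi-v$ vanishes on $\bd$ and solves $(\mu^2-\Delta)w=(\mu^2-\Delta)\phi+f$. Eliminating $w$ as in Proposition \ref{p:res} gives
\[
\mu^2\beta(\phi)=\beta(\Delta\phi)+\int_{\bd}P\phi\,d\sigma+O(|\mu|^{1-m}).
\]
Applying this to $\phi,\Delta\phi,\dots,\Delta^{m-1}\phi$ in turn, we find
\[
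\beta(\phi)=\sum_{j=0}^{m-1}\mu^{-2-2j}\int_{\bd}P\Delta^j\phi\,d\sigma+O(|\mu|^{-m}).
\]
The same contour integral then gives, as $t\to0$,
\[
\int_\Omega e^{t\Delta_D}\phi\,d\omega=\int_\Omega\phi\,d\omega-\sum_{k=1}^{m-1}t^{k/2}\int_{\bd}D_k\phi\,d\sigma+O(t^{m/2}),
\]
where
\[
D_k=\frac1{\Gamma(1+k/2)}\sum_{i+2j=k-1}P_i\Delta^j
\]
is homogeneous of degree $k-1$ in $N$ and $\Delta$.

\end{document}
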